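\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Sobolev embeddings imply fractional extension]{Sobolev embeddings imply fractional extension\\ on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35. Secondary 46B70, 28A78, 30L99.}

\begin{abstract}
We prove that an arbitrary planar domain supports the Sobolev embedding if and only if its Sobolev functions extend to the whole plane with a positive fractional order of smoothness and the same scaling. We also bound the dimension of the set of two-sided boundary points in terms of the constant in the embedding. Examples show that the bound has the correct order for $p=2$, and that the equivalence fails in every dimension $n\ge3$.
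\end{abstract}

\maketitle

\section{Introduction}

This paper is about reversing the usual proof of the Sobolev embedding theorem on a domain $\Omega\subset\R^n$. We write $\|u\|_q$ for the norm of $L^q(\Omega)$ and $\|u\|_{1,p}=\|u\|_p+\|\nabla u\|_p$ for that of $W^{1,p}(\Omega)$. For $0<s<1$, the fractional space $W^{s,q}(\Omega)$ has the norm $\|u\|_q+[u]_{s,q}$, where
\[
[u]_{s,q}^q=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^q}{|x-y|^{n+sq}}\,dx\,dy .
\]
An extension operator is a bounded operator $E$ into a space of functions on $\R^n$ such that $Eu|_\Omega=u$. If $1\le p<n$ and there is an extension operator $W^{1,p}(\Omega)\to W^{1,p}(\R^n)$, then
\begin{equation}\label{eq:sob}
W^{1,p}(\Omega)\subset L^{p^*}(\Omega),\qquad p^*=\frac{np}{n-p}.
\end{equation}
For this conclusion it is enough to extend into any of the larger spaces $W^{s,q}(\R^n)$ with $s>0$ and $s-n/q=1-n/p$.

Several partial converses are known. Haj\l asz, Koskela and Tuominen \cite{HKT} showed that \eqref{eq:sob} forces a measure density condition. For $p>n$, Koskela \cite{K} proved that Morrey's embedding into H\"older continuous functions implies extendability for all larger exponents. Morrey's inequality, however, already compares the values of $u$ at nearby points, whereas \eqref{eq:sob} only concerns the distribution function of $u$. Buckley and Koskela \cite{BK} proved that a bounded domain with a separation property, for instance a simply connected planar domain, satisfies \eqref{eq:sob} exactly when it is a John domain. Without a topological assumption this description breaks down. Deleting a removable set does not affect \eqref{eq:sob}, but it can destroy the John condition and give the boundary full dimension.

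The slit disc satisfies \eqref{eq:sob}, and its Sobolev functions may jump across the slit. So some smoothness has to be lost in an extension, and the question is whether any of it survives. The obstruction is described by the following notion from \cite{GRT}.

\begin{definition}[Two-sided points]
The set $\mathcal T_\Omega$ consists of those $x\in\partial\Omega$ for which, for all small $r>0$, one can choose two different components $\Omega_r^1,\Omega_r^2$ of $\Omega\cap B(x,r)$ in such a way that both increase with $r$.
\end{definition}

Garc\'ia-Bravo, Rajala and Takanen \cite{GRT} proved that extension domains have $\dim_{\mathcal H}(\mathcal T_\Omega)\le n-p$, with a quantitative improvement for $p>1$. Their proof uses the energy that the extended function must spend near $\mathcal T_\Omega$. Under \eqref{eq:sob} alone there is no extended function, and a jump across the boundary costs nothing. Our main result says that in the plane an extension exists nevertheless, whatever the connectivity and the boundary of the domain.

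\begin{theorem}\label{thm:main}
Let $1\le p<2$ and let $\Omega\subset\R^2$ be a domain. The following are equivalent.
\begin{enumerate}
\item $W^{1,p}(\Omega)\subset L^{p^*}(\Omega)$.
\item For some $s\in(0,1)$ there is a linear extension operator
\[
E\colon W^{1,p}(\Omega)\to W^{s,q}(\R^2),\qquad\text{where } s-\frac2q=1-\frac2p .
\]
\end{enumerate}
In this case (2) holds for all sufficiently small $s>0$.
\end{theorem}

To cover all exponents $p$, and to keep track of constants, we use a weak form of the embedding. We denote Lebesgue measure by $|\cdot|$.

\begin{definition}[Faber--Krahn inequality]
Let $1\le p<\infty$, $S\ge1$ and $r_0>0$. A domain $\Omega\subset\R^2$ satisfies $\mathrm{FK}_p(S,r_0)$ if
\begin{equation}\label{eq:FK}
\|v\|_p\le S\,|\{v\ne0\}|^{1/2}\,\|\nabla v\|_p
\end{equation}
for every $v\in W^{1,p}(\Omega)$ that vanishes outside a translate of $(-r_0,r_0)^2$.
\end{definition}

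Our estimates are expressed through the number
\begin{equation}\label{eq:alpha}
\alpha=\begin{cases}c\,S^{-2},&\text{if }1\le p\le2,\\ c(p)\,S^{-p-4},&\text{if }p>2,\end{cases}
\end{equation}
where $c\in(0,1)$ is absolute and $c(p)\in(0,1)$ depends only on $p$.

\begin{theorem}\label{thm:interp}
Let $1\le p<\infty$ and let $\Omega\subset\R^2$ be a domain. The following are equivalent.
\begin{enumerate}
\item For some $q\in(p,\infty)$ with $a=\frac2p-\frac2q\le1$, the Gagliardo--Nirenberg inequality $\|u\|_q\le C\|u\|_p^{1-a}\|u\|_{1,p}^a$ holds on $W^{1,p}(\Omega)$.
\item $\Omega$ satisfies $\mathrm{FK}_p(S,r_0)$ for some $S$ and $r_0$.
\item For some $s\in(0,1/p)$ we have, with equivalent norms,
\begin{equation}\label{eq:interp}
\bigl(L^p(\Omega),W^{1,p}(\Omega)\bigr)_{s,p}=W^{s,p}(\R^2)|_\Omega .
\end{equation}
\end{enumerate}
Moreover, (2) implies \eqref{eq:interp}, with a linear extension operator, for all $0<s<\alpha/(14p)$.
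\end{theorem}

The inequalities in (1) were proved for all $W^{1,p}$-extension domains, $1<p<\infty$, by Frank, Koskela and Mishra \cite{FKM}. Theorem \ref{thm:interp} identifies the extension property to which they are equivalent in the plane. For interpolation on non-smooth domains under geometric hypotheses see \cite{BE,DD}. Fractional extension of $W^{1,p}$-functions at the other end of the scale, $s>1/p$, is studied in \cite{MM}.

For $p=2$ the theorem turns a heat kernel bound into a regularity statement for the Neumann Laplacian $\Delta_N$.

\begin{corollary}\label{cor:heat}
A domain $\Omega\subset\R^2$ satisfies $\|e^{t\Delta_N}\|_{L^1\to L^\infty}\le C/t$ for $0<t\le1$ if and only if the domain of $(1-\Delta_N)^{s/2}$ equals $W^{s,2}(\R^2)|_\Omega$ for all small $s>0$.
\end{corollary}

We also obtain an estimate of the type proved in \cite{GRT}, without assuming an extension operator.

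\begin{theorem}\label{thm:dim}
If a domain $\Omega\subset\R^2$ satisfies $\mathrm{FK}_p(S,r_0)$, then $\dim_{\mathcal H}(\mathcal T_\Omega)\le2-\alpha$.
\end{theorem}

The last theorem shows the limits of these results.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item Let $1\le p\le2$. For every large $S$ there is a bounded planar domain satisfying $\mathrm{FK}_p(S,r_0)$ for some $r_0$, such that $\dim_{\mathcal H}(\mathcal T_\Omega)\ge2-CS^{-p}$ and \eqref{eq:interp} fails for all $s\ge CS^{-p}$. Here $C$ is absolute.
\item For every $n\ge3$ there is a bounded domain $\Omega\subset\R^n$ that satisfies \eqref{eq:sob} for all $1\le p<n$, and a function $u\in W^{1,\infty}(\Omega)$ that belongs to no $W^{s,q}(\Omega)$ with $0<s<1$ and $1\le q<\infty$.
\end{enumerate}
\end{theorem}

Thus for $p=2$ both the range of $s$ in Theorem \ref{thm:interp} and the codimension in Theorem \ref{thm:dim} have the optimal order $S^{-2}$. For $p<2$ the optimal order lies between $S^{-2}$ and $S^{-p}$; we do not determine it for $p\neq2$.

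The reason behind the theorems is that in the plane the sets $\{u=0\}$ and $\{u=1\}$ cannot be finely mixed when $u$ has small energy. By \eqref{eq:FK}, most points of $\{u=0\}$ lie on a few large continua on which $u$ is small. If such a continuum were too dense near a typical point of $\{u=1\}$, we could cut $u$ off along it almost for free, and this would contradict \eqref{eq:FK}. A related difference between two and three dimensions is known in homogenization, see \cite{BC}.

We carry out this argument and prove Theorem \ref{thm:dim} in Section \ref{sec:dim}. Theorems \ref{thm:main} and \ref{thm:interp} and Corollary \ref{cor:heat} are proved in Section \ref{sec:ext}, and Theorem \ref{thm:examples} in Section \ref{sec:examples}.

\section{A dimension estimate from the Faber--Krahn inequality}\label{sec:dim}

In this section $\Omega\subset\R^2$ satisfies $\mathrm{FK}_p(S,r_0)$. A dilation of $\Omega$ changes $r_0$ but not $S$. Here and in Section \ref{sec:ext}, distances and diameters refer to the maximum norm $|\cdot|_\infty$, and $Q(x,r)=\{y:|y-x|_\infty<r\}$. Sets such as $\{u>a\}$ are subsets of $\Omega$. We put
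\[
\delta=2^{-12}S^{-2}.
\]
We will repeatedly use the following fact. If $g$ is locally Lipschitz on an open set $U$ and vanishes on $U\cap\partial V$, where $V$ is open, then $g\chi_V$ is locally Lipschitz on $U$.

The first lemma extends the measure density condition for components, \cite[Proposition 2.2]{GRT}, to components of level sets. Its proof is De Giorgi's iteration.

\begin{lemma}\label{lma:DG}
Let $u$ be locally Lipschitz on $\Omega$, let $a<b$, $x\in\R^2$ and $r\le r_0$. If $V$ is a component of $\{u>a\}\cap Q(x,r)$ with $|V|\le4\delta r^2$, then
\[
|V\cap\{u\ge b\}\cap Q(x,r/2)|\le\frac{r^p}{(b-a)^p}\int_V|\nabla u|^p .
\]
\end{lemma}

\begin{proof}
We may assume that $x=0$, $r=1$, $a=0$ and $b=1$. Put $\cE=\int_V|\nabla u|^p$ and, for $k\ge0$,
\[
\lambda_k=1-2^{-k},\quad \rho_k=\tfrac12(1+2^{-k}),\quad V_k=V\cap\{u>\lambda_k\}\cap Q(0,\rho_k),\quad m_k=|V_k| .
\]
Suppose that the claim fails. Then $\inf_km_k>\cE$. The function
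\[
v_k(y)=\chi_V(y)\min\bigl\{1,\ 2^{k+1}(u(y)-\lambda_k)_+,\ 2^{k+2}(\rho_k-|y|_\infty)_+\bigr\}
\]
belongs to $W^{1,p}(\Omega)$, equals $1$ on $V_{k+1}$ and vanishes outside $V_k$. By \eqref{eq:FK},
\[
m_{k+1}\le S^pm_k^{p/2}\,2^{(k+2)p}(\cE+m_k)\le\bigl(2^{k+3}Sm_k^{1/2}\bigr)^pm_k .
\]
Since $m_0\le2^{-10}S^{-2}$, induction gives $m_k\le4^{-k}2^{-10}S^{-2}$. Hence $m_k\to0$, a contradiction.
\end{proof}

Taking $u$ constant, we see that for $r\le r_0$
\begin{equation}\label{eq:md}
|V|>4\delta r^2\quad\text{for each component $V$ of $\Omega\cap Q(x,r)$ that meets $Q(x,r/2)$.}
\end{equation}

When $u(y)>a$, we write $V_a(y,r)$ for the component of $\{u>a\}\cap Q(y,r)$ containing $y$. Its measure is a lower semicontinuous function of $y$.

\begin{lemma}\label{lma:light}
Let $u,a,b,r$ be as in Lemma \ref{lma:DG}. Let $A\subset\{u\ge b\}$ be a measurable set such that $|V_a(y,r)|\le\delta r^2$ for all $y\in A$. Then
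\[
|A|\le\frac{4r^p}{(b-a)^p}\int_{\Omega\cap\{\dist(\cdot,A)<r\}}|\nabla u|^p .
\]
\end{lemma}

\begin{proof}
The squares $Q(z,r/4)$, $z\in\frac r2\Z^2$, cover almost all of the plane. If $y\in A\cap Q(z,r/4)$, then $Q(z,r/2)\subset Q(y,r)$. So the component of $\{u>a\}\cap Q(z,r/2)$ containing $y$ has measure at most $4\delta(r/2)^2$. Apply Lemma \ref{lma:DG} to all these components and sum. No point lies in more than four of the squares $Q(z,r/2)$.
\end{proof}

Suppose that $r_0\ge1$. For a locally Lipschitz $u\colon\Omega\to[0,1]$ we define the set of good points
\[
G(u)=\bigl\{x\in\Omega:\ u(x)=1\text{ and }|V_{3/4}(x,2^{-j})|>\delta4^{-j}\text{ for all }j\ge0\bigr\}.
\]
Summing Lemma \ref{lma:light} over the radii $2^{-j}$ gives
\begin{equation}\label{eq:good}
|\{u=1\}\setminus G(u)|\le C(p)\int_\Omega|\nabla u|^p .
\end{equation}

The topology of the plane enters through the next lemma. A \emph{ring} of width $\sigma$ around $x$ is a set $\{z:\ell\sigma\le|z-x|_\infty\le(\ell+1)\sigma\}$, where $\ell\ge1$ is an integer. It is a cycle of closed squares of side $\sigma$, its \emph{cells}, in which consecutive cells share a side. The union of two consecutive cells is a \emph{domino}. A similar winding number argument, for simply connected extension domains, appears in \cite[Theorem 3.2]{LRT}.

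\begin{lemma}\label{lma:ring}
Let $K$ be a continuum that meets every cell of a ring around $x$. Let $y$ be in the unbounded component of the complement of the ring, and suppose that $x,y\notin K$. Then the ring has a domino $P$ such that $x$ and $y$ lie in different components of $\R^2\setminus(K\cup P)$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the cells in counterclockwise order, with indices modulo $m$, and choose $z_i\in K\cap C_i$. Suppose that the claim fails. Then for each $i$ some curve joins $x$ to $y$ outside $K\cup C_i\cup C_{i+1}$. In complex notation, $f(z)=(z-x)/(z-y)$ has a continuous logarithm $g_i$ off that curve, and in particular on $K\cup C_i\cup C_{i+1}$. Since $K$ is connected, we may assume that all the $g_i$ agree on $K$.

The segment $[z_i,z_{i+1}]$ lies in $C_i\cup C_{i+1}$, so the increment of $\log f$ along it is $g_1(z_{i+1})-g_1(z_i)$. The total increment along the closed polygon $z_1z_2\cdots z_mz_1$ is therefore zero. But this polygon is homotopic within the ring to the polygon through the centres of the cells. It winds once around $x$ and not at all around $y$, which is a contradiction.
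\end{proof}

We now come to the key estimate.

\begin{proposition}\label{prop:key}
Let $r_0\ge5$. There is $k_0=k_0(p,S)$ such that the following holds for $t=4^{-k}$ and every integer $k\ge k_0$. Let $u\colon\Omega\to[0,1]$ be locally Lipschitz with
\[
\cE:=\int_{\Omega\cap Q(0,5)}|\nabla u|^p\le t^4 .
\]
Let $K\subset\overline{Q(0,3)}$ be a continuum such that $\diam K\ge16\sqrt t$ and $u\le\frac14$ on $K\cap\Omega$. Then
\[
|\{x\in G(u):\dist(x,K)\le t\}|\le t^\alpha .
\]
\end{proposition}

\begin{proof}
Let $N$ be an integer, to be chosen depending on $p$ and $S$. For $k<j\le2k$ put $r_j=2^{-j}$ and $\sigma_j=r_j/(3N)$. Fix $x\in G(u)$ with $\dist(x,K)\le t$.

The \emph{rings of scale $j$} are the $N$ rings of width $\sigma_j$ around $x$ with $\ell=3N+3i+1$, $0\le i<N$. The open $\sigma_j$-neighbourhood of such a ring lies in $\{r_j<|z-x|_\infty<2r_j\}$, and these $Nk$ neighbourhoods are pairwise disjoint. The continuum $K$ meets $\overline{Q(x,r_j)}$ and is not contained in $\overline{Q(x,5r_j)}$, so it meets every ring. For $k\ge2$ we also have $Q(x,5r_j)\subset Q(0,4)$. Call a ring \emph{blocked} if $K$ meets all its cells. We claim that
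\begin{equation}\label{eq:claim}
\text{at most $Nk/2$ rings are blocked.}
\end{equation}

To prove this we construct test functions for \eqref{eq:FK}. Let $P$ be a union of at most $L$ dominoes of a ring of scale $j$. Let $K'$ be either $K$ or the continuum $K\cup\partial Q(x,5r_j)$. Denote by $H$ the component of $\R^2\setminus(K'\cup P)$ containing $x$, and put
\begin{equation}\label{eq:psi}
\psi=\chi_H\min\{1,\dist(\cdot,P)/\sigma_j\}.
\end{equation}
This function is locally Lipschitz on $\R^2\setminus K'$. Its gradient is bounded by $1/\sigma_j$ and vanishes almost everywhere outside the $\sigma_j$-neighbourhood of $P$, whose area is at most $12L\sigma_j^2$. The set $V_{3/4}(x,r_j)$ is connected, misses $K'$ and lies in $Q(x,r_j)$. Hence $\psi=1$ on it. We also use
\[
w=\min\{1,(4u-2)_+\},
\]
which equals $1$ on $V_{3/4}(x,r_j)$ and vanishes in a neighbourhood of $K\cap\Omega$.

\medskip

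(1) Let first $p\le2$. Suppose that $\nu\ge1$ rings are blocked, counting all scales. For each of them take the domino $P$ given by Lemma \ref{lma:ring} with $y=(5,5)$, and form \eqref{eq:psi} with $K'=K$. Then $H\subset Q(0,4)$. Let $\varphi$ be the average of these $\nu$ functions, so that
\[
\int_{\R^2\setminus K}|\nabla\varphi|^2\le\frac{12}\nu .
\]
The function $v=\min\{w,\varphi\}$ is locally Lipschitz on $\Omega$ and vanishes outside $Q(0,4)$. It equals $1$ on $V_{3/4}(x,t)$, a set of measure greater than $\delta2^{-4k}$.

Put $m_i=64\cdot2^{-i}$ and $h_i=\inf\{h\ge0:|\{v>h\}|\le m_i\}$. Then $h_0=0$, and $h_{5k}=1$ if $k$ is large. If $h_i<h_{i+1}$, then $|\{v>h_i\}|\le m_i$ and $|\{v\ge h_{i+1}\}|\ge m_i/2$. We apply \eqref{eq:FK} to $\min\{v,h_{i+1}\}-\min\{v,h_i\}$, and then H\"older's inequality on $E_i=\{h_i<v<h_{i+1}\}$. For $i<5k$ this gives
\[
h_{i+1}-h_i\le2Sm_i^{\frac12-\frac1p}\bigl(\|\nabla\varphi\|_{L^p(E_i)}+4\cE^{1/p}\bigr)\le2S\|\nabla\varphi\|_{L^2(E_i)}+64S\,2^{-k},
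\]
where we used $m_i\le64$ and $\cE/m_i\le2^{-3k}$. The sets $E_i$ are disjoint, so summing and using the Cauchy--Schwarz inequality we get
\[
1\le2S\Bigl(\frac{60k}\nu\Bigr)^{1/2}+320Sk\,2^{-k}.
\]
For large $k$ the last term is at most $\frac12$, and hence $\nu\le960S^2k$. Thus \eqref{eq:claim} holds with $N=\lceil1920S^2\rceil$.

\medskip

(2) Let now $p>2$. Here we treat each scale separately. Fix $j$, write $r=r_j$ and $\sigma=\sigma_j$, and suppose that $\nu\ge N/2$ rings of this scale are blocked. Let $K'=K\cup\partial Q(x,5r)$. Let $U_1,\dots,U_L$ be those components of $\{u>\frac14\}\cap\{2r<|z-x|_\infty<5r\}$ whose measure exceeds $\delta r^2$. Then $L\le100/\delta$, and each $U_l$ misses $K'$ and the rings of scale $j$.

For each blocked ring we apply Lemma \ref{lma:ring} to $K'$ and to one point of each $U_l$. We obtain a union $P$ of at most $L$ dominoes for which the function \eqref{eq:psi} vanishes on every $U_l$. Since $\nu\sigma\ge r/6$, the average $\varphi$ of these $\nu$ functions satisfies
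\[
\int_{\R^2\setminus K'}|\nabla\varphi|^p\le12L\sigma(\nu\sigma)^{1-p}\le C(p)\frac{S^2r^{2-p}}N .
\]
Let $\zeta(z)=\min\{1,(4-|z-x|_\infty/r)_+\}$ and $v=\min\{w,\varphi,\zeta\}$. Then $v$ is locally Lipschitz on $\Omega$, vanishes outside $Q(x,4r)$ and equals $1$ on $V_{3/4}(x,r)$.

The gradient of $\zeta$ contributes to $\nabla v$ only on $A=\{v>0\}\cap\{3r<|z-x|_\infty<4r\}$. A point $z\in A$ has $u(z)>\frac12$ and lies in no $U_l$, so $|V_{1/4}(z,r)|\le\delta r^2$. By Lemma \ref{lma:light}, $|A|\le C(p)r^p\cE$. Now \eqref{eq:FK} yields
\[
\delta r^2\le\|v\|_p^p\le C(p)S^pr^p\Bigl(\cE+\frac{S^2r^{2-p}}N\Bigr),
\quad\text{and so}\quad
1\le C(p)S^{p+2}\Bigl(t^4+\frac{S^2}N\Bigr).
\]
With $N=\lceil2C(p)S^{p+4}\rceil$ this is impossible for large $k$. This proves \eqref{eq:claim}.

\medskip

It remains to turn \eqref{eq:claim} into a measure bound. This is a mean porosity estimate in the spirit of \cite{JM,KR}. The layers
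\[
Y_j=\{z\in\R^2:\sigma_j/4\le\dist(z,K)\le2\sigma_j\}\subset Q(0,4)
\]
do not depend on $x$, and no point lies in more than four of them. An unblocked ring of scale $j$ has a cell that misses $K$ next to a cell that meets $K$. The square of side $\sigma_j/2$ concentric with the former cell lies in $Y_j\cap Q(x,2r_j)$. By \eqref{eq:claim}, therefore,
\[
f(x):=\sum_{j=k+1}^{2k}\frac{|Y_j\cap Q(x,2r_j)|}{r_j^2}\ge\frac{Nk}2\cdot\frac1{36N^2}=\frac k{72N}.
\]
We regard $f$ as a function on $\R^2$. Let $M$ be the maximal operator over centred squares. For $q\ge2$ its norm on $L^{q'}(\R^2)$ is at most $Cq$. So for $g\ge0$ Fubini's theorem gives
\[
\int_{\R^2} fg\le16\sum_j\int_{Y_j}Mg\le64\int_{Q(0,4)}Mg\le C_1q\,\|g\|_{L^{q'}(\R^2)}
\]
with an absolute constant $C_1$. That is, $\|f\|_{L^q(\R^2)}\le C_1q$. Choose $q=k/(288C_1N)$, which is at least $2$ for large $k$. By Chebyshev's inequality,
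\[
\Bigl|\Bigl\{f\ge\frac k{72N}\Bigr\}\Bigr|\le4^{-q}=t^{1/(288C_1N)}.
\]
By our choices of $N$, the constants in \eqref{eq:alpha} can be fixed so that $\alpha\le1/(288C_1N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We begin with a reduction like the one in \cite{GRT}. Let $x\in\mathcal T_\Omega$. For a small ball $B$ centred at $x$, the point $x$ is in the closures of two different components of $\Omega\cap B$. Choose $z\in\mathbb Q^2$ and a rational $\rho\le r_0/6$ with $x\in Q(z,\rho)$ and $Q(z,6\rho)\subset B$. By \eqref{eq:md}, only finitely many components of $\Omega\cap Q(z,3\rho)$ meet $Q(z,\rho)$. Hence $x$ belongs to a set
\[
F=\overline{U_1}\cap\overline{U_2}\cap Q(z,\rho),
\]
where $U_1,U_2$ are components of $\Omega\cap Q(z,3\rho)$ lying in different components of $\Omega\cap Q(z,6\rho)$. There are only countably many such sets $F$. So we may fix one of them, and assume that $z=0$ and $\rho=1$.

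Let $W$ be the component of $\Omega\cap Q(0,6)$ containing $U_1$. Put $u(y)=\chi_W(y)\min\{1,(6-|y|_\infty)_+\}$ and $K=\overline{U_2}$. Then $\nabla u=0$ in $\Omega\cap Q(0,5)$ and $u=0$ on $K\cap\Omega$. Moreover, $U_1\subset G(u)$ by \eqref{eq:md}. For $t=4^{-k}$ with $k$ large, Proposition \ref{prop:key} gives
\[
|\{y\in U_1:\dist(y,K)\le t\}|\le t^\alpha .
\]
On the other hand, \eqref{eq:md} gives $|U_1\cap Q(x,t)|\ge\delta t^2$ for every $x\in F$. Thus a $2t$-separated subset of $F$ has at most $\delta^{-1}t^{\alpha-2}$ points, and $\dim_{\mathcal H}(F)\le2-\alpha$.
\end{proof}

\section{Fractional extension of Sobolev functions}\label{sec:ext}

In the next two statements $\Omega\subset\R^2$ satisfies $\mathrm{FK}_p(S,r_0)$, and the constants implicit in $\lesssim$ depend only on $p$, $S$ and $r_0$. We first bound the measure of the set of close pairs on which a function jumps.

\begin{lemma}\label{lma:pairs}
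There is $k_1=k_1(p,S)$ with the following property. Let $\tau=4^{-k}$ with an integer $k\ge k_1$, let $0<t\le\tau r_0/5$, and let $u\colon\Omega\to[0,1]$ be locally Lipschitz. Then
\[
\frac1{t^2}\bigl|\{(x,y):|x-y|_\infty<t,\ u(x)=1,\ u(y)=0\}\bigr|\lesssim\tau^\alpha|\{u>0\}|+\tau^{-4-p}t^p\|\nabla u\|_p^p .
\]
\end{lemma}

\begin{proof}
Take $k_1\ge k_0$ with $16\cdot2^{-k_1}\le\sqrt\delta$. Both sides scale in the same way under dilations, so we may assume that $t=\tau$ and $r_0\ge5$. By \eqref{eq:good}, the pairs with $x\notin G(u)$ or $y\notin G(1-u)$ contribute at most $C(p)\|\nabla u\|_p^p$ to the left-hand side. The remaining pairs contribute at most $4|X|$, where
\[
X=\{x\in G(u):\dist(x,G(1-u))<t\}.
\]

Consider the squares $Q(z,1)$, $z\in2\Z^2$. At most $Ct^{-4}\|\nabla u\|_p^p$ of them satisfy $\int_{\Omega\cap Q(z,5)}|\nabla u|^p>t^4$. Their total area is within the asserted bound, and we discard them. If $Q(z,1)$ meets $G(u)$, then $|\{u>0\}\cap Q(z,2)|>\delta$. So at most $4\delta^{-1}|\{u>0\}|$ squares meet $X$. It is now enough to show that $|X\cap Q(z,1)|\lesssim t^\alpha$ for each square that was not discarded. We may take $z=0$.

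Every $x\in X\cap Q(0,1)$ is within distance $t$ of a point $y\in G(1-u)\cap Q(0,2)$. The component $U$ of $\{u<\frac14\}\cap Q(0,3)$ containing $y$ has measure greater than $\delta$. There are at most $36/\delta$ such components. For each of them, the continuum $K=\overline U$ has $\diam K\ge\sqrt\delta\ge16\sqrt t$, and $u\le\frac14$ on $K\cap\Omega$. Proposition \ref{prop:key} gives $|X\cap Q(0,1)|\le36\delta^{-1}t^\alpha$.
\end{proof}

For $u\in L^p(\Omega)$ and $t>0$ define the seminorm
\[
\omega(u,t)=\Bigl(\frac1{t^2}\int_\Omega\int_{\Omega\cap Q(x,t)}|u(x)-u(y)|^p\,dy\,dx\Bigr)^{1/p}.
\]
We have $\omega(u,t)\le8\|u\|_p$. By Fubini's theorem, up to constants depending on $s$ and $p$,
\begin{equation}\label{eq:gag}
[u]_{s,p}^p\sim\int_0^\infty t^{-sp}\omega(u,t)^p\,\frac{dt}t .
\end{equation}

\begin{proposition}\label{prop:modulus}
Let $\theta=\alpha/(14p)$. For all $u\in W^{1,p}(\Omega)$ and $t>0$,
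\[
\omega(u,t)\lesssim t^\theta\|u\|_p^{1-\theta}\|u\|_{1,p}^\theta .
\]
\end{proposition}

\begin{proof}
By the Meyers--Serrin theorem, and by passing to positive and negative parts, we may assume that $u$ is locally Lipschitz, non-negative and not identically zero. Let $\tau$ and $t$ be as in Lemma \ref{lma:pairs}. Put $\varepsilon=\tau^{\alpha/2}$ and, for $i\in\Z$,
\[
\lambda_i=(1+\varepsilon)^i,\qquad u_i=\min\Bigl\{1,\frac{(u-\lambda_i)_+}{\varepsilon\lambda_i}\Bigr\}.
\]
Suppose that $u(x)>u(y)$, and choose $i$ with $\lambda_{i+1}\le u(x)<\lambda_{i+2}$. If $u(y)>\lambda_i$, then $u(x)-u(y)\le3\varepsilon u(x)$. Otherwise $u_i(x)=1$, $u_i(y)=0$ and $u(x)-u(y)\le4\lambda_i$. By Lemma \ref{lma:pairs},
\[
\omega(u,t)^p\lesssim\varepsilon^p\|u\|_p^p+\sum_i\lambda_i^p\Bigl(\tau^\alpha|\{u>\lambda_i\}|+\frac{\tau^{-4-p}t^p}{(\varepsilon\lambda_i)^p}\int_{\{\lambda_i<u<\lambda_{i+1}\}}|\nabla u|^p\Bigr).
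\]
Here $\sum_i\lambda_i^p|\{u>\lambda_i\}|\le2\varepsilon^{-1}\|u\|_p^p$ and $\varepsilon^{-p}\tau^{-4-p}\le\tau^{-6p}$. Consequently
\begin{equation}\label{eq:twoterms}
\omega(u,t)\lesssim\tau^{\alpha/(2p)}\|u\|_p+\tau^{-6}t\|\nabla u\|_p .
\end{equation}

Now let $t>0$ be arbitrary and put $\xi=t\|u\|_{1,p}/\|u\|_p\ge t$. We have to show that $\omega(u,t)\lesssim\xi^\theta\|u\|_p$. Since $\omega(u,t)\le8\|u\|_p$, we may assume that $\xi$ is small in terms of $p$, $S$ and $r_0$. Let $\tau$ be the power of $4$ in $(\xi^{1/7}/4,\xi^{1/7}]$. Then $\tau\le4^{-k_1}$ and $t\le\xi\le\tau r_0/5$. So \eqref{eq:twoterms} applies and gives $\omega(u,t)\lesssim(\xi^\theta+\xi^{1/7})\|u\|_p\lesssim\xi^\theta\|u\|_p$.
\end{proof}

To pass from $\Omega$ to the plane we use the following theorem of Jonsson and Wallin \cite{JW}; see also \cite[Theorem 1.1]{Z}.

\begin{theorem}\label{thm:JW}
Let $\Omega\subset\R^n$ be a domain with $|\Omega\cap B(x,r)|\ge c_0r^n$ for some $c_0>0$, all $x\in\Omega$ and all $0<r\le1$. Then for $0<s<1$ and $1\le q<\infty$ there is a linear extension operator $W^{s,q}(\Omega)\to W^{s,q}(\R^n)$.
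\end{theorem}

By \eqref{eq:md}, it applies to every domain satisfying $\mathrm{FK}_p(S,r_0)$. In the rest of this section, implicit constants may depend on $\Omega$ and on all the exponents.

\begin{proof}[Proof of Theorem \ref{thm:interp}]
Assume (1). If $m=|\{v\ne0\}|\le4r_0^2$, then H\"older's inequality gives
\[
\|v\|_p\le m^{a/2}\|v\|_q\le Cm^{a/2}\|v\|_p^{1-a}\|v\|_{1,p}^a .
\]
Thus $\|v\|_p\le C^{1/a}m^{1/2}(\|v\|_p+\|\nabla v\|_p)$. For small $r_0$ the first term on the right can be absorbed, and (2) follows.

Assume (2), and let $0<s<\theta$. Write $X_s$ for the left-hand side of \eqref{eq:interp}. By the $J$-method of interpolation \cite[Chapter 3]{BL}, each $u\in X_s$ is a sum $u=\sum_{j\in\Z}u_j$, convergent in $L^p(\Omega)$, such that the numbers
\[
b_j=2^{js}\max\{\|u_j\|_p,\ 2^{-j}\|u_j\|_{1,p}\}
\]
satisfy $\|(b_j)\|_{\ell^p}\lesssim\|u\|_{X_s}$. For $2^{-i-1}<t\le2^{-i}$, Proposition \ref{prop:modulus} and the bound $\omega(u_j,t)\le8\|u_j\|_p$ give
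\[
t^{-s}\omega(u,t)\lesssim\sum_j2^{(i-j)s}\min\{1,2^{-(i-j)\theta}\}\,b_j .
\]
This is a convolution with a summable sequence. So by \eqref{eq:gag},
\begin{equation}\label{eq:Xs}
[u]_{s,p}\lesssim\|u\|_{X_s}.
\end{equation}
Theorem \ref{thm:JW} now provides a linear extension operator $X_s\to W^{s,p}(\R^2)$. Conversely, restriction maps $W^{s,p}(\R^2)=(L^p(\R^2),W^{1,p}(\R^2))_{s,p}$ boundedly into $X_s$. This proves (3) and the last assertion of the theorem.

Finally, assume (3) and define $q$ by $\frac2q=\frac2p-s$. Since $W^{s,p}(\R^2)\subset L^q(\R^2)$, we have $\|u\|_q\lesssim\|u\|_{X_s}$. Every real interpolation space satisfies
\begin{equation}\label{eq:mult}
\|u\|_{X_s}\lesssim\|u\|_p^{1-s}\|u\|_{1,p}^s,
\end{equation}
and so (1) holds with $a=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (2) implies (1) because $W^{s,q}(\R^2)\subset L^{p^*}(\R^2)$.

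Assume (1). The inclusion is bounded by the closed graph theorem, so Theorem \ref{thm:interp}(1) holds with $a=1$, and $\Omega$ satisfies $\mathrm{FK}_p(S,r_0)$. Take $0<\eta<\theta$ and put
\[
q=(1-\eta)p^*+\eta p=\frac{p(2-\eta p)}{2-p},\qquad s=\frac{\eta p}q .
\]
Then $s-\frac2q=1-\frac2p$, and every small $s>0$ arises in this way. Since $p<q<p^*$, we have $\|u\|_q\lesssim\|u\|_{1,p}$. By Theorem \ref{thm:JW} it is enough to prove $[u]_{s,q}\lesssim\|u\|_{1,p}$, and we may assume that $u\ge0$.

We use Maz'ya's truncation method. For $i\in\Z$ let $u_i=\min\{(u-2^i)_+,2^i\}$ and $m_i=|\{u>2^i\}|$. If $u(x)>u(y)$ and $2^l<u(x)\le2^{l+1}$, then $u(x)-u(y)\le4(u_i(x)-u_i(y))$ for $i=l-1$ or for $i=l$. As $0\le u_i\le2^i$, it follows that
\[
|u(x)-u(y)|^q\le4^q\sum_i2^{i(q-p)}|u_i(x)-u_i(y)|^p .
\]
Recall that $sq=\eta p$. Applying \eqref{eq:Xs} and \eqref{eq:mult} with the exponent $\eta$, and then H\"older's inequality, we get
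\begin{align*}
[u]_{s,q}^q&\lesssim\sum_i2^{i(q-p)}[u_i]_{\eta,p}^p\lesssim\sum_i2^{i(q-p)}(2^{ip}m_i)^{1-\eta}\|u_i\|_{1,p}^{\eta p}
=\sum_i(2^{ip^*}m_i)^{1-\eta}\|u_i\|_{1,p}^{\eta p}\\
&\le\Bigl(\sum_i2^{ip^*}m_i\Bigr)^{1-\eta}\Bigl(\sum_i\|u_i\|_{1,p}^p\Bigr)^\eta\lesssim\|u\|_{p^*}^{(1-\eta)p^*}\|u\|_{1,p}^{\eta p}\lesssim\|u\|_{1,p}^q .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heat}]
By \cite[Theorem 2.1]{CKS}, the heat kernel bound is equivalent to the Nash inequality $\|u\|_2^2\le C\|u\|_1\|u\|_{1,2}$. The Nash inequality implies $\mathrm{FK}_2(S,r_0)$ for small $r_0$, since $\|v\|_1\le|\{v\ne0\}|^{1/2}\|v\|_2$. In turn it follows from Theorem \ref{thm:interp}(1) with $p=2$, since $\|u\|_2^{1+a}\le\|u\|_1^a\|u\|_q$. By the spectral theorem, the domain of $(1-\Delta_N)^{s/2}$ is $(L^2(\Omega),W^{1,2}(\Omega))_{s,2}$. The claim now follows from Theorem \ref{thm:interp}.
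\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dependence on the constant}

We prove Theorem \ref{thm:examples}(1) using the Koch--Ces\`aro arcs, which also serve as examples in \cite{LRT}. The new point is the estimate of the Faber--Krahn constant. Let $1\le p\le2$ and $0<\beta<\frac1{10}$.

Let $T$ be a closed isosceles triangle with base $1$ and base angles $(\pi-\beta)/4$. Two segments from the apex to the base divide it into two closed triangles similar to $T$, whose bases are the legs of $T$, and an open triangle $W$ with angle $\beta$ at the apex. We call $W$ a \emph{wedge}, and its open short side its \emph{mouth}. The similarity ratio $\lambda$ satisfies $2\lambda^2=(1+\sin(\beta/2))^{-1}$. Iterating, we obtain triangles $T_w$ and wedges $W_w\subset T_w$ indexed by binary words $w$. The length $|w|$ is their \emph{generation}. The arc
\[
\Gamma=\bigcap_h\bigcup_{|w|=h}T_w
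\]
is self-similar and satisfies the open set condition. So its dimension $d$ solves $2\lambda^d=1$, which gives $0<2-d\le2\beta$.

Let $\Delta$ be the open triangle tiled in the usual way by $16$ congruent copies of $T$, with $T$ as the tile that does not touch $\partial\Delta$. Our domain is $\Omega=\Delta\setminus\Gamma$.

\begin{lemma}\label{lma:koch}
The domain $\Omega$ satisfies $\mathrm{FK}_p(C\beta^{-1/p},r_0)$ with absolute constants $C$ and $r_0$.
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. Let $C_w$ be the open isosceles triangle with base angles $\beta/4$ that has the same base as $T_w$ and lies on the other side of it. Suppose that $w$ is a grandchild of $w'$. Then the base of $T_w$ either lies in the base of $T_{w'}$ or is a long side of $W_{w'}$. Accordingly,
\begin{equation}\label{eq:collar}
C_w\subset C_{w'}\quad\text{or}\quad C_w\subset W_{w'} .
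\end{equation}
By induction, $C_w$ lies in $\Delta\setminus T$ or in an earlier wedge whose generation has the parity of $|w|$. Let $D_w$ be the open set formed by $W_w$, its mouth and $C_w$. It misses the triangles of generation $|w|+1$, so $D_w\subset\Omega$. The sets $D_w$ of one generation have bounded overlap.

Let $v\in W^{1,p}(\Omega)$, let $a_w$ be its mean over $D_w$, and write $\ell=\lambda^{|w|}$. We first check that
\begin{equation}\label{eq:poinc}
\|v-a_w\|_{L^p(D_w)}\lesssim\ell\,\|\nabla v\|_{L^p(D_w)} .
\end{equation}
Let $B\subset D_w$ be the square of side $\beta\ell/10$ centred at the midpoint of the mouth and parallel to it. Let $X$ be $W_w$ or $C_w$, so that $|X|\sim\beta\ell^2$. Stretch $X$ by the factor $1/\beta$ in its thin direction. This does not increase gradients, and it produces a triangle of diameter comparable to $\ell$ with angles bounded below. The image of $B\cap X$ is a union of parallel segments of length comparable to $\ell$. Applying the trace and Poincar\'e inequalities of that triangle to these segments, we get for the mean values
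\[
|v_X-v_{B\cap X}|^p\lesssim\frac{\ell^p}{\beta\ell^2}\int_{D_w}|\nabla v|^p .
\]
The Poincar\'e inequality on $B$ gives the same bound for $|v_{B\cap W_w}-v_{B\cap C_w}|^p$. Together with the Poincar\'e inequality on the convex sets $W_w$ and $C_w$, this proves \eqref{eq:poinc}. By \eqref{eq:collar} and \eqref{eq:poinc}, if $w$ is a grandchild of $w'$, then
\begin{equation}\label{eq:step}
\ell^2|a_w-a_{w'}|^p\lesssim\beta^{-1}\ell^p\int_{D_w\cup D_{w'}}|\nabla v|^p .
\end{equation}

Let $Z_h$ be the union of the wedges of generations $h,h+2,h+4,\dots$. For $|w|=h$ it occupies the fraction $(1+2\lambda^2)^{-1}\in(\frac12,\frac23)$ of $T_w$. Let $F_h$ be the function on $Z_h$ that equals $a_w$ on $Z_h\cap T_w$ for $|w|=h$. By \eqref{eq:poinc} and \eqref{eq:step},
\[
\|v-F_h\|_{L^p(Z_h\setminus Z_{h+2})}\lesssim\lambda^h\|\nabla v\|_p,\qquad
\|F_{h+2}-F_h\|_{L^p(Z_{h+2})}\lesssim\beta^{-1/p}\lambda^h\|\nabla v\|_p .
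\]
Summing over the generations $h,h+2,\dots$ gives $\|v-F_h\|_{L^p(Z_h)}\lesssim\beta^{-1/p}\lambda^h\|\nabla v\|_p$.

Suppose now that $m=|\{v\ne0\}|$ is positive and small. Let $g\ge1$ be the last generation whose triangles have area at least $4m$, so that $\lambda^g\sim\sqrt m$. If $|w|=h\le g$, then $v$ vanishes on at least half of $Z_h\cap T_w$. Hence $\|F_h\|_{L^p(Z_h)}\le2\|v-F_h\|_{L^p(Z_h)}$. Since $|W_w|\lesssim\beta|Z_h\cap T_w|$, we conclude for $h\le g$ that
\begin{equation}\label{eq:two}
\|v\|_{L^p(Z_h)}\lesssim\beta^{-1/p}\lambda^h\|\nabla v\|_p,\qquad\|v\|_{L^p(Z_h\setminus Z_{h+2})}\lesssim\lambda^h\|\nabla v\|_p .
\end{equation}

Up to a null set, $\Omega$ consists of three parts.
\begin{itemize}
\item The wedges of generation at least $g-1$ form $Z_{g-1}\cup Z_g$. By the first bound in \eqref{eq:two}, they contribute $\lesssim\beta^{-1/p}\sqrt m\,\|\nabla v\|_p$ to $\|v\|_p$.
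\item The earlier wedges of area less than $2m$ have generations $h$ with $\lambda^h\lesssim\sqrt{m/\beta}$. By the second bound in \eqref{eq:two}, they contribute $\lesssim\sqrt{m/\beta}\,\|\nabla v\|_p$.
\item Each remaining wedge, and each tile of $\Delta\setminus T$, can be divided into similar triangles with area in $[2m,8m)$ and diameter $\lesssim\sqrt{m/\beta}$. The function $v$ vanishes on at least half of each of them. By the Poincar\'e inequality on convex sets, they also contribute $\lesssim\sqrt{m/\beta}\,\|\nabla v\|_p$.
\end{itemize}
Since $\beta^{-1/2}\le\beta^{-1/p}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Choose $\beta$ so that the constant in Lemma \ref{lma:koch} equals $S$. Then $2-d\le CS^{-p}$. The set $\Omega\cap\operatorname{int}T$ is the disjoint union of its parts $O_0$ and $O_1$ covered by the wedges and mouths of even and of odd generation. Both parts are open by the observation after \eqref{eq:collar}, and both occupy at least a third of every $T_w$.

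So each $x\in\Gamma\cap\operatorname{int}T$ lies in the closures of $O_0$ and $O_1$. For small $r$, by \eqref{eq:md}, only finitely many components of $\Omega\cap B(x,r)$ meet $Q(x,r/4)$. Hence each $O_i$ contains one with $x$ in its closure. Repeating this choice inside the chosen components, for the radii $r/2,r/4,\dots$, shows that $x\in\mathcal T_\Omega$. As $d>1$, we get $\dim_{\mathcal H}(\mathcal T_\Omega)\ge d$.

Finally, let $\zeta\in C_0^\infty(\operatorname{int}T)$ equal $1$ on some $T_w$. Then $v=\zeta\chi_{O_0}$ belongs to $W^{1,p}(\Omega)$. For small $t\sim\lambda^h$, the triangles of generation $h$ in $T_w$ give $\omega(v,t)^p\gtrsim2^h\lambda^{2h}\sim t^{2-d}$, with a constant depending on $w$. By \eqref{eq:gag}, $[v]_{s,p}=\infty$ when $sp\ge2-d$, and then \eqref{eq:interp} fails.
\end{proof}

\subsection{Failure in dimensions $n\ge3$}

In higher dimensions two well connected sets can pass through each other without meeting. We use two interlaced lattices of tubes, a configuration familiar from the homogenization of multi-component media \cite{MK}.

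\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
For $j\ge1$ let $Q_j=[2^{-j},3\cdot2^{-j-1}]^n$ and $\varepsilon_j=2^{-j^2-j-1}$, and put
\[
A_j^1=\varepsilon_j\bigl(\Z+(\tfrac15,\tfrac25)\bigr),\qquad A_j^2=\varepsilon_j\bigl(\Z+(\tfrac35,\tfrac45)\bigr).
\]
Let $\Lambda_j^i$ be the set of points of $Q_j$ that have at least $n-1$ coordinates in $A_j^i$. Since $2(n-1)>n$, the sets $\Lambda_j^1$ and $\Lambda_j^2$ are at positive distance from each other. Define
\[
\Omega_0=(-2,2)^n\setminus\Bigl(\{0\}\cup\bigcup_jQ_j\Bigr),\qquad\Omega=\Omega_0\cup\bigcup_j(\Lambda_j^1\cup\Lambda_j^2).
\]
Then $\Omega$ is a bounded domain. We show that $\|v\|_{n'}\lesssim\|v\|_{1,1}$, where $n'=n/(n-1)$.

Given $x\in\Omega_0$, choose indices $a\ne b$ such that $x_a$ is a largest and $x_b$ a smallest coordinate of $x$. The set $\{y:y_a\ge x_a,\ y_b\le x_b\}$ misses the origin and every $Q_j$. It follows that $\Omega_0$ satisfies the cone condition, and so $\|v\|_{L^{n'}(\Omega_0)}\lesssim\|v\|_{1,1}$.

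Next let $X$ be the union of the sets $Q_j\cap(A_j^i)^n$. Each coordinate line through a point $x\in X$ stays in $\Omega$ as long as it is in $(-2,2)^n$. Thus, for almost every $x\in X$, the value $|v(x)|$ is bounded by the integral of $|v|+|\nabla v|$ over each of these $n$ segments. Gagliardo's product inequality gives $\|v\|_{L^{n'}(X)}\le\|v\|_{1,1}$.

Up to a null set, the sets $\Lambda_j^i$ are unions of boxes $R$ with one side $\varepsilon_j$ and $n-1$ sides $\varepsilon_j/5$. These overlap at most $n$ times and satisfy $|R\cap X|=|R|/5$. All the boxes are similar, so the Sobolev--Poincar\'e inequality gives
\[
\|v\|_{L^{n'}(R)}\le C(n)\bigl(\|v\|_{L^{n'}(R\cap X)}+\|\nabla v\|_{L^1(R)}\bigr).
\]
Summing the $n'$-th powers proves \eqref{eq:sob} for $p=1$. The case $1<p<n$ follows as usual by applying this to powers of truncations of $|v|$.

Now let $\zeta_j\in C_0^\infty(\operatorname{int}Q_j)$ equal $1$ on the concentric cube of half the side length, with $0\le\zeta_j\le1$ and $|\nabla\zeta_j|\lesssim2^j$. Then
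\[
u=\sum_j2^{-j}\zeta_j\chi_{\Lambda_j^1}\in W^{1,\infty}(\Omega).
\]
Each cube of the $\varepsilon_j$-grid on which $\zeta_j=1$ contains two subsets of $\Omega$ of measure comparable to $\varepsilon_j^n$, with $u=2^{-j}$ on one and $u=0$ on the other. For large $j$ the number of these cubes is comparable to $(2^{-j}/\varepsilon_j)^n$. Hence
\[
[u]_{s,q}^q\gtrsim2^{-j(n+q)}\varepsilon_j^{-sq}.
\]
The right-hand side tends to infinity with $j$, for every $s>0$ and $q\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} S. Bechtel and M. Egert, \emph{Interpolation theory for Sobolev functions with partially vanishing trace on irregular open sets}, arXiv:1807.02293.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BC} M. Briane and J. Casado-D\'iaz, \emph{Two-dimensional div-curl results: application to the lack of nonlocal effects in homogenization}, Comm. Partial Differential Equations 32 (2007).

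\bibitem{BK} S. Buckley and P. Koskela, \emph{Sobolev--Poincar\'e implies John}, Math. Res. Lett. 2 (1995).

\bibitem{CKS} E. Carlen, S. Kusuoka and D. Stroock, \emph{Upper bounds for symmetric Markov transition functions}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987).

\bibitem{DD} I. Drelichman and R. Dur\'an, \emph{On the interpolation space $(L^p(\Omega),W^{1,p}(\Omega))_{s,p}$ in non-smooth domains}, arXiv:1710.09453.

\bibitem{FKM} R. Frank, P. Koskela and R. Mishra, \emph{Sobolev extensions, interpolation inequalities and consequences}, arXiv:2606.17738.

\bibitem{GRT} M. Garc\'ia-Bravo, T. Rajala and J. Takanen, \emph{Two-sided boundary points of Sobolev-extension domains on Euclidean spaces}, arXiv preprint, November 2021.

\bibitem{HKT} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008).

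\bibitem{JM} P. Jones and N. Makarov, \emph{Density properties of harmonic measure}, Ann. of Math. 142 (1995).

\bibitem{JW} A. Jonsson and H. Wallin, \emph{Function spaces on subsets of $\R^n$}, Math. Rep. 2 (1984).

\bibitem{K} P. Koskela, \emph{Extensions and imbeddings}, J. Funct. Anal. 159 (1998).

\bibitem{KR} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997).

\bibitem{LRT} D. Lu\v ci\'c, T. Rajala and J. Takanen, \emph{Dimension estimates for the boundary of planar Sobolev extension domains}, arXiv:2006.14213.

\bibitem{MK} V. Marchenko and E. Khruslov, \emph{Homogenization of partial differential equations}, Birkh\"auser, 2006.

\bibitem{MM} R. Mishra and K. Mohanta, \emph{How to recognise extension domains}, arXiv:2604.23598.

\bibitem{Z} Y. Zhou, \emph{Fractional Sobolev extension and imbedding}, Trans. Amer. Math. Soc. 367 (2015).

\end{thebibliography}

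\end{document}
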